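\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{mt}{Main Theorem}

\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Prim}{\mathfrak{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\cast}{\circledast}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\Fadred}{\mathfrak{F}_2^{\ad(x_1),\mathrm{red}}}
\newcommand{\cFadred}{\widehat{\mathfrak{F}}_2^{\ad(x_1),\mathrm{red}}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\addmr}{\mathfrak{addmr}}
\newcommand{\DMR}{\mathrm{DMR}}
\newcommand{\AdDMR}{\mathrm{AdDMR}}
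\numberwithin{equation}{section}

\title[A short proof of Anzawa's theorem]{A short proof of Anzawa's theorem on adjoint double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anzawa proved that the adjoint double shuffle relations and the adjoint reduction relations cut out a copy of Racinet's double shuffle group. We give a short proof, based on a residue formula and on the fact that conjugation by a group-like series preserves primitive elements.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{extended double shuffle relations} \cite{IKZ,Racinet} compare the two ways of multiplying multiple zeta values, as series and as iterated integrals. Racinet regarded their solutions modulo $\pi^2$ as power series $\phi$ in noncommuting letters $x_0,x_1$, and showed that they form a prounipotent group $\DMR_0$.

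The \emph{adjoint double shuffle relations} are the relations that Jarossay \cite{Jarossay} found among the coefficients of $\phi^{-1}x_1\phi$. He asked whether all their solutions come from $\DMR_0$. Anzawa \cite{A1} showed that the question must be restricted to solutions conjugate to $x_1$; these form a scheme $\AdDMR_0$. He also introduced the \emph{adjoint reduction relations}, which define a space $\cFadred$, and he answered the question in their presence.

\begin{mt}[{Anzawa \cite[Main Theorem~1]{A2}}]\label{mt}
The map $\phi\mapsto\phi^{-1}x_1\phi$ is an isomorphism from $\DMR_0$ onto $\AdDMR_0\cap\exp(\cFadred)$.
\end{mt}

We give a simpler proof of this result in its full form, Theorem~\ref{thm:main}. The main task is to recover the double shuffle relations for a Lie polynomial $\psi$ from the adjoint relations for $\Psi=[x_1,\psi]$. We show that the reduction relations alone imply
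\[
[y_1,\pi_Y(\psi)]=\Res\bigl(y\,\Psi_\#\,y^{-1}\bigr),\qquad y=1+y_1T^{-1}+y_2T^{-2}+\cdots.
\]
The series $y$ is group-like, and the adjoint double shuffle relations say that $\Psi_\#$ is primitive. So the left side is primitive. By the Poincar\'e--Birkhoff--Witt theorem, $\pi_Y(\psi)$ is then primitive up to a multiple of a power of $y_1$, and this is the double shuffle condition. The opposite implication follows by applying one character and one derivation to a single identity.

This argument replaces the cyclic operator, the computations in the tensor square and the recursion on harmonic products used in \cite[\S6]{A2}. Its only inputs are Racinet's theorem (Theorem~\ref{thm:Racinet}) and textbook facts on free Lie algebras.

Several ideas come from \cite{A2}: the expansions \eqref{eq:ab}, the propagation of the reduction relations by the derivation $D$, the use of the commutator with $y_1$, and the final induction on the weight. In particular, the primitivity of $[y_1,\pi_Y(\psi)]$ is equivalent to Lemma~6.9 there. The series $E$ that organizes our proof can be viewed as a linearized form of Bouillot's trifactorization of multitangent functions \cite{Bouillot}. Kawamura and Maesaka \cite{KM} study the relation of those functions to the present setting.

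The fact that the double shuffle relations imply the reduction relations is, up to conventions, the inertia property stated by Ecalle. It was proved by Schneps \cite{Schneps}, Enriquez and Furusho \cite{EF}, and Kawamura (see \cite[\S1.3]{Ren}). Ren \cite{Ren} gave a proof using antipodes, and \cite{KM} shows that harmonic products with a factor of depth one suffice. We reprove the property in a few lines and use none of these works.

\section{Preliminaries}

Throughout, $R$ is a commutative $\Q$-algebra. For a graded $\Q$-vector space $V$, we write $R\cotimes\widehat V=\prod_m R\otimes V_m$. Operators are extended linearly and continuously without change of notation.

\subsection*{The free Lie algebra}
Let $X=\{x_0,x_1\}$ and grade $\Q\langle X\rangle$ by word length, called \emph{weight}. The coefficient of a word $w$ in $f$ is $\langle f\mid w\rangle$. Let $\F_2\subset\Q\langle X\rangle$ be the free Lie algebra on $X$. A \emph{Lie series} is an element of $R\cotimes\widehat\F_2$. The anti-automorphism $S_X\colon x_i\mapsto-x_i$ sends a Lie series $\psi$ to $-\psi$, and hence $\exp(\psi)$ to its inverse.

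\subsection*{The harmonic coproduct}
The words $y_n=x_0^{n-1}x_1$ $(n\ge1)$ freely generate the subalgebra $\Q\langle Y\rangle=\Q\oplus\Q\langle X\rangle x_1$. Let $\pi_Y$ be the projection onto it along $\Q\langle X\rangle x_0$. Put $y_0=1$. The \emph{harmonic coproduct} is the algebra homomorphism given by $\Delta_*(y_n)=\sum_{i+j=n}y_i\otimes y_j$. The words \emph{primitive} and \emph{group-like} always refer to $\Delta_*$.

Let $T$ be a central variable. In the ring $\Q\langle Y\rangle((T^{-1}))$, write $\Res$ for the coefficient of $T^{-1}$, and put
\[
y=\sum_{n\ge0}y_nT^{-n},\qquad u=\log y=\sum_{n\ge1}u_nT^{-n}.
\]
The series $y$ is group-like, so the $u_n$ are primitive. We have $u_1=y_1$, and $u_n-y_n$ is a polynomial in $y_1,\dots,y_{n-1}$, so the $u_n$ freely generate $\Q\langle Y\rangle$. Hence the space $\Prim$ of primitive elements is the free Lie algebra on the $u_n$ \cite[Theorem~1.4]{Reutenauer}.

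\section{Double shuffle Lie algebra and group}

For $f\in R\langle\langle X\rangle\rangle$, put
\[
f_\corr=\sum_{n\ge2}\frac{(-1)^{n-1}}{n}\langle f\mid x_0^{n-1}x_1\rangle\, y_1^n .
\]

\begin{df}
The space $\dmr_0$ consists of the $\psi\in\F_2$ without terms of weight $<3$ for which $\psi_*=\pi_Y(\psi)+\psi_\corr$ is primitive. The set $\DMR_0(R)$ consists of the exponentials $\phi$ of Lie series without terms of weight $<3$ for which $\phi_*=\exp(\phi_\corr)\pi_Y(\phi)$ is group-like.
\end{df}

For $f$ without constant term, let $d_f$ be the derivation with $x_0\mapsto0$, $x_1\mapsto f$, and let $\kappa_f$ be the algebra endomorphism with $x_0\mapsto x_0$, $x_1\mapsto f$. For a Lie series $\psi$, put $s_\psi(f)=\psi f+d_{[x_1,\psi]}(f)$. The Ihara product and its exponential map are
\[
\phi_1\cast\phi_2=\phi_1\,\kappa_{\phi_1^{-1}x_1\phi_1}(\phi_2),\qquad
\exp^\cast(\psi)=e^{s_\psi}(1).
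\]

\begin{thm}[{Racinet \cite[Th\'eor\`eme~I and \S3.3]{Racinet}}]\label{thm:Racinet}
The set $\DMR_0(R)$ is a group under $\cast$, and $\exp^\cast$ maps $R\cotimes\widehat{\dmr}_0$ bijectively onto it.
\end{thm}

\section{Adjoint double shuffle space and set}

\subsection*{The adjoint maps}
Put $\ad(x_1)(\psi)=[x_1,\psi]$ and $\Ad(x_1)(\phi)=\phi^{-1}x_1\phi$. The kernel of $\ad(x_1)$ on $\F_2$ is $\Q x_1$. The adjoint product and exponential map are
\[
\Phi_1\cast_1\Phi_2=\kappa_{\Phi_1}(\Phi_2),\qquad \exp^{\cast_1}(\Psi)=e^{d_\Psi}(x_1).
\]
Directly from the definitions, $\Ad(x_1)$ carries $\cast$ to $\cast_1$. Moreover
\begin{equation}\label{eq:square}
\Ad(x_1)\circ\exp^\cast=\exp^{\cast_1}\circ\,\ad(x_1).
\end{equation}
Indeed, with $s=s_\psi$ and $d=d_{[x_1,\psi]}$, the rules $s(x_1f)=x_1s(f)$ and $s(fg)=s(f)g+fd(g)$ give $x_1e^s(1)=e^s(x_1)=e^s(1)e^d(x_1)$.

Suppose that $\Psi,\Psi'$ have no terms of weight $<2$ and agree in weights $<m$. Then $d_\Psi$ and $d_{\Psi'}$ raise weights, and their difference raises them by at least $m-1$. Hence
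\begin{equation}\label{eq:triangular}
\exp^{\cast_1}(\Psi)-\exp^{\cast_1}(\Psi')=\Psi-\Psi'+(\text{terms of weight}>m).
\end{equation}
In particular, $\exp^{\cast_1}$ is injective on such series.

\subsection*{The adjoint double shuffle relations}
Let $f\mapsto f_\#$ be the linear map that sends $y_{n+1}w$ to $T^nw$, for $n\ge0$ and $w$ a word in $Y$, and kills all other words in $X$. We give $T$ weight $1$, so that this map lowers weights by one, and we extend $\Delta_*$ linearly over $R[[T]]$.

\begin{df}
The space $\addmr_0$ consists of the $\Psi\in[x_1,\F_2]$ without terms of weight $<4$ for which $\Psi_\#$ is primitive. The set $\AdDMR_0(R)$ consists of the series $\Phi=\phi^{-1}x_1\phi$, with $\phi$ the exponential of a Lie series, for which $\Phi-x_1$ has no terms of weight $<4$ and $\Phi_\#$ is group-like.
\end{df}

\section{The reduction relations and the main theorem}

\begin{df}
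The space $\Fadred$ consists of the $\Psi=[x_1,\psi]$, with $\psi\in\F_2$ without linear term, that satisfy the \emph{adjoint reduction relations}
\[
\Psi^{11}+\Psi^{10}+\Psi^{01}=0,\qquad\text{where }\Psi=\sum_{i,j\in\{0,1\}}x_i\Psi^{ij}x_j .
\]
We put $\exp(\cFadred)(R)=\exp^{\cast_1}(R\cotimes\cFadred)$.
\end{df}

The spaces $\dmr_0$, $\addmr_0$ and $\Fadred$ are all graded by weight.

\begin{thm}[= Main Theorem~\ref{mt}; {\cite[Theorem~5.5]{A2}}]\label{thm:main}
For every commutative $\Q$-algebra $R$, the set
\[
G(R)=\AdDMR_0(R)\cap\exp(\cFadred)(R)
\]
is a group under $\cast_1$, and $\Ad(x_1)\colon\DMR_0(R)\to G(R)$ is a group isomorphism. Furthermore,
\[
\exp^{\cast_1}\colon R\cotimes(\widehat{\addmr}_0\cap\cFadred)\longrightarrow G(R)
\]
is a bijection, functorial in $R$.
\end{thm}

\section{A proof of Theorem~\ref{thm:main} (= Main Theorem~\ref{mt})}

We first prove the linear statement, and then pass to groups.

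\begin{prop}\label{prop:main}
Let $\psi\in\F_2$ be homogeneous of weight $k\ge3$. Then $\psi\in\dmr_0$ if and only if $[x_1,\psi]\in\addmr_0\cap\Fadred$. If these conditions hold and $k$ is even, then $\langle\psi\mid x_0^{k-1}x_1\rangle=0$.
\end{prop}

The last assertion is known \cite[Proposition~3.3.3]{Racinet}, but it comes out of the proof.

\subsection*{Two operators}
Let $D$ be the derivation with $D(x_0)=1$ and $D(x_1)=0$. It kills every Lie series without linear term, and hence its exponential. On $\Q\langle Y\rangle$ it acts by $D(y_n)=(n-1)y_{n-1}$. Let $\sigma$ be the anti-automorphism of $\Q\langle Y\rangle$ with $\sigma(y_n)=(-1)^ny_n$. We have
\[
(D+\partial_T)\,y=0,\qquad\sigma(y(T))=y(-T).
\]
The same then holds for $u=\log y$, so $D$ and $\sigma$ preserve $\Prim$.

Every $f\in R\langle\langle X\rangle\rangle$ has unique expansions
\begin{equation}\label{eq:ab}
f=\sum_{n\ge0}b_nx_0^n,\qquad fx_1=\sum_{n\ge0}y_{n+1}a_n\qquad(a_n,b_n\in R\langle\langle Y\rangle\rangle).
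\end{equation}
Put $a_f=\sum_n a_nT^n$ and $b_f=\sum_n b_nT^n$. By definition,
\begin{equation}\label{eq:sharp}
b_0=\pi_Y(f),\qquad (fx_1g)_\#=a_f\,\pi_Y(g).
\end{equation}

\begin{lem}\label{lem:ab}
\begin{enumerate}
\item We have $a_{S_X(f)}(T)=\sigma(b_f(-T))$.
\item If $D(f)=0$, then $D+\partial_T$ kills $a_f$ and $b_f$. In particular, $b_f=e^{-TD}\pi_Y(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a word $w$ in $Y$ we have $S_X(w)x_1=x_1\sigma(w)$. Thus $S_X(f)x_1=\sum_n(-1)^ny_{n+1}\sigma(b_n)$.

(2) Applying $D$ to \eqref{eq:ab} gives $D(b_n)=-(n+1)b_{n+1}$ and $D(a_n)=-(n+1)a_{n+1}$.
\end{proof}

\subsection*{A criterion for the double shuffle relations}
Until the end of the proof of Proposition~\ref{prop:main}, we fix $\psi\in\F_2$ homogeneous of weight $k\ge3$, and put $\Psi=[x_1,\psi]$ and $c=\langle\psi\mid x_0^{k-1}x_1\rangle$.

\begin{lem}\label{lem:criterion}
If $[y_1,\pi_Y(\psi)]$ is primitive, then $\psi\in\dmr_0$.
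\end{lem}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Q\langle Y\rangle=\Prim\oplus N$, where $N$ is spanned by $1$ and the symmetrized products of two or more elements of $\Prim$ \cite[\S3.2]{Reutenauer}. Both summands are graded and stable under $[y_1,\cdot\,]$. Let $p$ be the component of $\pi_Y(\psi)$ in $\Prim$. Then $[y_1,p-\pi_Y(\psi)]\in\Prim\cap N=0$. In a free algebra only the polynomials in a letter commute with that letter, so $p=\pi_Y(\psi)+\lambda y_1^k$ for some $\lambda\in\Q$.

Now $p$ is a multiple of $u_k$ plus a sum of commutators, and the words $y_k$ and $y_1^k$ do not occur in commutators. Their coefficients are $1$ and $(-1)^{k-1}/k$ in $u_k$. They are $c$ and $\lambda$ in $p$, since $x_1^k$ does not occur in $\psi$. Hence $\lambda=(-1)^{k-1}c/k$, that is, $\psi_*=p$.
\end{proof}

\subsection*{An auxiliary series}
Write $a=a_\psi$ and $b=b_\psi$. These are polynomials in $T$ of degree $<k$, and \eqref{eq:sharp} gives $\Psi_\#=b_0-a$. Define
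\[
E=b\,y-y\,a=\sum_jE_jT^j\ \in\ \Q\langle Y\rangle((T^{-1})).
\]

\begin{lem}\label{lem:E}
We have $E_{-1}=0$ and $E_0=(\Psi^{11}+\Psi^{10}+\Psi^{01})x_1$.
\end{lem}

\begin{proof}
By \eqref{eq:ab}, $E_{-1}=\sum_n b_ny_{n+1}-\sum_n y_{n+1}a_n=\psi x_1-\psi x_1=0$.

Let $\ell$ and $r$ be the linear maps that delete the first and the last letter of a word in $X$, respectively. Since $\Psi^{00}=0$, we have $\Psi^{11}+\Psi^{10}+\Psi^{01}=\ell r(\Psi)=r(\psi)-\ell(\psi)$. By \eqref{eq:ab} again, $r(\psi)x_1=\sum_n b_ny_n$ and $\ell(\psi)x_1=\sum_n y_na_n$. The difference of these two sums is $E_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}: from $\Psi$ to $\psi$]
Let $\Psi\in\addmr_0\cap\Fadred$. Then $E_{-1}=E_0=0$ by Lemma~\ref{lem:E}. The derivation $D+\partial_T$ kills $a$, $b$ and $y$, and hence $E$. Thus $(j+1)E_{j+1}=-D(E_j)$, and $E_j=0$ for all $j\ge-1$. It follows that
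\[
Ey^{-1}=b-y\,a\,y^{-1}
\]
has no residue. As $b$ is a polynomial, $\Res(y\,a\,y^{-1})=0$. Since $\Psi_\#=b_0-a$, we obtain
\[
\Res\bigl(y\,\Psi_\#\,y^{-1}\bigr)=\Res\bigl(y\,b_0\,y^{-1}\bigr)=[y_1,\pi_Y(\psi)].
\]
The coefficients of $\Psi_\#$ lie in $\Prim$, and so do those of $y\Psi_\#y^{-1}=e^{[u,\cdot\,]}(\Psi_\#)$. Lemma~\ref{lem:criterion} now gives $\psi\in\dmr_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}: from $\psi$ to $\Psi$]
Let $\psi\in\dmr_0$. Write $\equiv$ for coefficientwise congruence modulo the primitive elements without term of weight $1$. Lemma~\ref{lem:ab} gives
\[
b=e^{-TD}(\psi_*)-\psi_\corr,\qquad a(T)=-\sigma(b(-T)).
\]
So $a_n$ and $b_n$ are primitive of weight $k-n$ for $1\le n\le k-1$. Since $a_{k-1}=cy_1$, these formulas yield
\[
a\equiv h,\qquad b\equiv(-1)^{k-1}h,\qquad\text{where } h=c\,\bigl(y_1T^{k-1}-y_1^k/k\bigr).
\]
Define an algebra homomorphism $\chi\colon\Q\langle Y\rangle\to\Q$ and a derivation $\delta$ of $\Q\langle Y\rangle$, each sending $u_1$ to $1$ and the other $u_n$ to $0$. Both kill the primitive elements of weight $\ge2$, and
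\[
\chi(y)=e^{1/T},\qquad\delta(y)=T^{-1}y.
\]
We apply them in turn to the identity $\Res E=0$ of Lemma~\ref{lem:E}.

Applying $\chi$ gives
\[
\bigl((-1)^{k-1}-1\bigr)\,c\,\Bigl(\frac1{k!}-\frac1k\Bigr)=0 .
\]
Since $k\ge3$, we get $c=0$ when $k$ is even. Therefore $a\equiv b\equiv h$ for every $k$. In particular $\Psi_\#=b_0-a\equiv-cy_1T^{k-1}$ is primitive, so $\Psi\in\addmr_0$.

Next, $\delta(a)=\delta(b)=c\,(T^{k-1}-y_1^{k-1})$, so $\delta(E)=T^{-1}E-c\,[y_1^{k-1},y]$. Taking residues gives
\[
0=E_0-c\,[y_1^{k-1},y_1]=E_0 .
\]
By Lemma~\ref{lem:E}, $\Psi\in\Fadred$.
\end{proof}

\subsection*{Conclusion}
The next lemma is due to Jarossay \cite[Proposition~3.2.5]{Jarossay}. We include a proof.

\begin{lem}\label{lem:Jarossay}
If $\phi\in\DMR_0(R)$, then $\phi^{-1}x_1\phi\in\AdDMR_0(R)$.
\end{lem}

\begin{proof}
The condition on weights is clear. By Theorem~\ref{thm:Racinet}, $\phi=\exp^\cast(\psi)$ with $\psi\in R\cotimes\widehat{\dmr}_0$. As $s_\psi$ raises the degree in $x_1$, we have $\phi_\corr=\psi_\corr$. This series is odd in $y_1$ by Proposition~\ref{prop:main}, so $\sigma(\phi_\corr)=-\phi_\corr$. Now use \eqref{eq:sharp} and Lemma~\ref{lem:ab}, with $\phi^{-1}=S_X(\phi)$ and $\pi_Y(\phi)=e^{-\phi_\corr}\phi_*$:
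\[
(\phi^{-1}x_1\phi)_\#=\sigma\bigl(e^{TD}\pi_Y(\phi)\bigr)\,\pi_Y(\phi)
=\sigma\bigl(e^{TD}\phi_*\bigr)\,e^{\phi_\corr}e^{-\phi_\corr}\,\phi_*
=\sigma\bigl(e^{TD}\phi_*\bigr)\,\phi_* .
\]
The maps $\sigma$ and $e^{TD}$ commute with $\exp$ and preserve primitive series, so they preserve group-like series. The right side is thus a product of two group-like series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\g=\addmr_0\cap\Fadred$. By Proposition~\ref{prop:main}, $\ad(x_1)$ maps $\dmr_0$ bijectively onto $\g$. By Theorem~\ref{thm:Racinet}, \eqref{eq:square} and the injectivity of $\exp^{\cast_1}$, the maps
\[
\DMR_0(R)\xrightarrow{\ \Ad(x_1)\ }\exp^{\cast_1}(R\cotimes\widehat\g)\xleftarrow{\ \exp^{\cast_1}\ }R\cotimes\widehat\g
\]
are bijections. They are functorial in $R$, and the first carries $\cast$ to $\cast_1$. The middle set lies in $G(R)$ by Lemma~\ref{lem:Jarossay}. It remains to prove the reverse inclusion.

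Let $\Phi=\exp^{\cast_1}(\Psi)\in G(R)$, where $\Psi\in R\cotimes\cFadred$ has weight components $\Psi_m$. We show by induction that $\Psi_m\in R\otimes\g$. By \eqref{eq:triangular} with $\Psi'=0$, we have $\Psi_m=0$ for $m<4$. Let $m\ge4$, and suppose that $\Psi'=\sum_{l<m}\Psi_l$ lies in $R\otimes\g$. Then $\Phi'=\exp^{\cast_1}(\Psi')$ lies in $G(R)$. So $\Phi_\#$ and $\Phi'_\#$ are both group-like with constant term $1$, and
\[
\Delta_*(\Phi_\#-\Phi'_\#)=(\Phi_\#-\Phi'_\#)\otimes\Phi_\#+\Phi'_\#\otimes(\Phi_\#-\Phi'_\#).
\]
By \eqref{eq:triangular}, $\Phi_\#-\Phi'_\#$ equals $(\Psi_m)_\#$ plus terms of weight $\ge m$. The part of weight $m-1$ of the displayed identity therefore says that $(\Psi_m)_\#$ is primitive. This is a linear condition defined over $\Q$, so $\Psi_m\in R\otimes\g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} T.~Anzawa, \emph{A Lie algebra associated with adjoint multiple zeta values}, arXiv:2511.03177.

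\bibitem{A2} T.~Anzawa, \emph{On adjoint double shuffle relations and adjoint reduction relations}, arXiv:2610.30720.

\bibitem{Bouillot} O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem{EF} B.~Enriquez and H.~Furusho, \emph{Double shuffle Lie algebra and special derivations}, arXiv:2505.02265.

\bibitem{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{Jarossay} D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem{KM} H.~Kawamura and T.~Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem{Racinet} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 185--231.

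\bibitem{Ren} M.~Ren, \emph{Double shuffle relations and double antipodes}, arXiv:2607.28163.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Schneps} L.~Schneps, \emph{The double shuffle Lie algebra injects into the Kashiwara--Vergne Lie algebra}, arXiv:2504.14293.

\end{thebibliography}

\end{document}
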